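# Sharp bounds for covering edges and arcs by random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgakopoulos and Winkler proved that random walk on a graph with $m$ edges traverses every edge and returns to its start in expected time at most $2m^2$, and at most $3m^2$ if both directions of each edge are required. We replace $3m^2$ by $2m^2+m$, which is attained for every $m$. Without the return, the maximum edge cover time is exactly $\lfloor 5m^2/4\rfloor$, and the maximum arc cover time is $(5/4+o(1))m^2$. On bridgeless graphs, both constants $2$ and $3$ drop to the sharp value $2/3+o(1)$. We prove these results for networks with arbitrary edge lengths.

## 1. Introduction

A *network* is a finite connected multigraph, with loops allowed, whose edges have lengths $\ell_e>0$. Its total length is $m=\sum_e\ell_e>0$. A *graph* is a network with unit lengths. Every edge, including a loop, has two orientations, called *arcs*.

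The random walk chooses an arc out of its current vertex with probability proportional to $1/\ell_e$, and the step takes time $\ell_e^2$. One may instead time the steps by Brownian motion on the network. The mean duration of a step from a given vertex is the same in both models [GW, §5.1], so all the following expectations agree in the two models.

For the walk started at $r$, we write:

- $C^V_r$ for the expected time to visit all vertices;
- $C^E_r$ for the expected time to traverse all edges;
- $C^O_r$ for the expected time to traverse all arcs of a prescribed orientation $O$ of the edges;
- $C^A_r$ for the expected time to traverse all arcs.

We write $CR$ in place of $C$ when the walk must then return to $r$. Clearly $C^V_r\le C^E_r\le C^O_r\le C^A_r$, and likewise for $CR$.

### Previous results

Improving Zuckerman's bound $22m^2$ [Z], Georgakopoulos and Winkler [GW] proved
$$CR^E_r\le 2m^2,\qquad CR^O_r\le 2m^2,\qquad CR^A_r\le 3m^2. \tag{1}$$
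Georgakopoulos and Kolesko [GK] extended the resulting bound for Brownian motion to graph-like spaces. To my knowledge, (1) has remained the best bound in terms of $m$ for these quantities, and also for $C^E_r$, $C^O_r$ and $C^A_r$.

More is known for vertices. Let $H$ denote expected hitting time. Feige [F] proved that, for any spanning tree of a graph,
$$C^V_r\le \tfrac12\Big(\text{sum of the commute times of the tree edges}+\max_v\,[H(r,v)-H(v,r)]\Big).$$
This gives the sharp bound $5m^2/4$ for vertex cover. On trees, edge cover and vertex cover coincide, so I claim no novelty for Theorem 1(a,b) below in that case.

### New results

We use four parameters, each at most $m$:

- $\lambda$ is the largest edge length.
- $b$ is the total length of the bridges.
- $b_r$ is the maximum, over vertices $v$, of the total length of the bridges separating $r$ from $v$.
- $d_r=\max_e\,(\operatorname{dist}(r,e)+\ell_e)$, where $\operatorname{dist}(r,e)$ is the distance from $r$ to the nearer end of $e$.

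**Theorem 1.** *For every network and every vertex $r$:*

**(a)** *$C^E_r\le \frac54m^2$. For graphs, $C^E_r\le\lfloor 5m^2/4\rfloor$. Moreover, every network has a starting vertex from which the edge cover time is at most $m^2$.*

**(b)** *$CR^E_r\le m^2+m\,b_r$.*

**(c)** *$CR^A_r\le 2m^2+m\lambda$.*

**(d)** *$CR^O_r\le m^2+m\,d_r$ for every orientation $O$.*

Parts (b)–(d) imply all three inequalities in (1). Part (c) shows that a single loop is the only network attaining $3m^2$.

**Theorem 2.** *For every network, $CR^V_r\le \frac23m(m+2b)$. The same bound holds for the expected time Brownian motion takes to visit every point of the network and return to $r$.*

**Theorem 3.** *For every $\varepsilon>0$ there is $c>0$ such that every network with $\lambda\le cm$ satisfies, for all $r$,*
$$C^A_r\le C^V_r+\varepsilon m^2,\qquad CR^A_r\le CR^V_r+\varepsilon m^2 .$$

Combining these theorems gives the following.

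**Corollary 4.** *Uniformly over graphs with $m$ edges, of which $b$ are bridges,*
$$C^A_r\le \tfrac54m^2+o(m^2),\qquad CR^A_r\le\tfrac23m(m+2b)+o(m^2).$$

Section 7 shows that Theorems 1 and 2 and Corollary 4 are sharp. For graphs with $m$ edges we obtain these maxima.

| Quantity | Bound from (1) | True maximum | Example |
|---|---|---|---|
| $C^E$ | $2m^2$ | $\lfloor 5m^2/4\rfloor$ | path |
| $C^O$ | $2m^2$ | $(5/4+o(1))m^2$ | path |
| $C^A$ | $3m^2$ | $(5/4+o(1))m^2$ | path |
| $CR^A$ | $3m^2$ | $2m^2+m$ | path ending in a loop |
| $CR^E$, $CR^O$, bridgeless | $2m^2$ | $(2/3+o(1))m^2$ | cycle |
| $CR^A$, bridgeless | $3m^2$ | $(2/3+o(1))m^2$ | cycle |

## 2. A symmetric cost

Let $X_t$ be the continuous-time chain that traverses each arc out of its current vertex at rate $1/\ell_e$. Its sequence of steps is our random walk, and its filtration $(\mathcal F_t)$ records the arcs used. Define:

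- $T_v$, the first time $t\ge0$ at which $X_t=v$;
- $L_z(t)$, the time the chain has spent at $z$ by time $t$;
- $\Theta(t)$, the sum of $\ell_e^2$ over the steps made by time $t$.

Thus $\Theta$ is the clock of Section 1, and $H(x,y)=\mathbb E_x\Theta(T_y)$. All stopping times of the chain used below have finite mean.

If $a$ is an arc out of $x$, then the number of traversals of $a$ by time $t$, minus $L_x(t)/\ell_a$, is a martingale. Hence, for a stopping time $T$,
$$\mathbb E[\text{traversals of }a\text{ by time }T]=\frac{\mathbb EL_x(T)}{\ell_a},\qquad \mathbb E\Theta(T)=\sum_z w_z\,\mathbb EL_z(T). \tag{2}$$
Here $w_z$ is the total length of the arcs out of $z$, so $\sum_zw_z=2m$.

Let $R(x,y)$ be the effective resistance when edge $e$ has resistance $\ell_e$. It is a metric and is at most the path distance. We use the standard Green function formula (see [LP, Ch. 2])
$$g_y(x,z):=\mathbb E_xL_z(T_y)=\tfrac12\big(R(x,y)+R(z,y)-R(x,z)\big). \tag{3}$$

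Call a stopping time $T$ a *round trip* if $X_T=X_0$ almost surely. Then
$$\mathbb E_xL_z(T)\ \text{ does not depend on } z. \tag{4}$$
Indeed, if $\mathcal L$ is the generator, Dynkin's formula gives $\sum_z\mathcal Lf(z)\,\mathbb E_xL_z(T)=0$ for all $f$. Since $\mathcal L$ is symmetric, $z\mapsto\mathbb E_xL_z(T)$ is harmonic, hence constant.

Fix the root $r$ and put
$$\kappa(t)=2L_r(t)-R(r,X_t).$$
The *cost* of a time interval $[S,T]$ is $\kappa(T)-\kappa(S)$. Costs add over consecutive intervals, but they may be negative. Equations (2)–(4) give two rules:

- Walking from $x$ until hitting $y$ has mean cost $R(x,y)$.
- A round trip $T$ has mean cost $2\,\mathbb EL_z(T)$ for every $z$, and $\mathbb E\Theta(T)$ is $m$ times this mean cost.

Start the walk at $r$. Let $T$ be a stopping time, and let $T^+$ be the first visit to $r$ at or after $T$. The two rules give
$$\mathbb E\Theta(T^+)=m\,\mathbb E\big[\kappa(T)+R(r,X_T)\big]. \tag{5}$$
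Subtracting the return time gives
$$\mathbb E\Theta(T)=m\,\mathbb E\kappa(T)+\mathbb E\psi_r(X_T),\qquad \psi_r(v):=mR(r,v)-H(v,r). \tag{6}$$

**Lemma 5.** *We have $\psi_r(v)\le m^2/4$, and in a graph $\psi_r(v)\le\lfloor m^2/4\rfloor$. For some $r$, we have $\psi_r(v)\le0$ for all $v$.*

*Proof.* Put $\rho=R(r,v)$ and $g=g_r(v,\cdot)\ge0$. Then $g(r)=0$ and $g(v)=\rho$. By (3), $|g(x)-g(y)|\le\ell_e$ for every edge $e=xy$. Using (2) and then keeping only the edges of a path from $v$ to $r$, we get
$$H(v,r)=\sum_{e=xy}\ell_e\,(g(x)+g(y))\ge\sum_{e=xy}|g(x)^2-g(y)^2|\ge\rho^2 .$$
Thus $\psi_r(v)\le\rho(m-\rho)\le m^2/4$.

In a graph, write $\rho=k+\theta$ with $k$ an integer and $0\le\theta<1$. At the vertex $j$ steps from $v$ along the path, $g\ge\rho-j$. Therefore
$$H(v,r)\ge\rho+2\sum_{j=1}^k(\rho-j)=(1-\theta)k^2+\theta(k+1)^2 .$$
So $\psi_r(v)\le(1-\theta)k(m-k)+\theta(k+1)(m-k-1)\le\lfloor m^2/4\rfloor$.

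Finally, (2) and (3) give $\psi_r(v)=\Phi(v)-\Phi(r)$, where $\Phi(v)=\frac12\sum_zw_zR(z,v)$. Choose $r$ to maximize $\Phi$. ∎

For an edge $e=xy$, write $R_e=R(x,y)$ and $u_e=1-R_e/\ell_e\in[0,1]$. A bridge has $u_e=0$ and a loop has $u_e=1$. The last column in the next lemma restates the commute time formulas of [GW, §3].

**Lemma 6.** *Let $e=xy$, drop the subscripts $e$, and start the walk at $x$. The probability of reaching $y$ without traversing $e$ is $u$. Walking until $e$ is traversed has mean cost $\ell$. Completing a task and then walking until a specified end of $e$ is reached has the following mean cost.*

| Task | Finish at $y$ | Finish at $x$ |
|---|---|---|
| traverse $e$ | $\ell+\frac{uR}{1+u}$ | $\frac{2\ell}{1+u}$ |
| traverse its arc $x\to y$ | $2\ell-R$ | $2\ell$ |
| traverse its arc $y\to x$ | $2\ell+R$ | $2\ell$ |
| traverse both its arcs | $3\ell-\frac{uR}{1+u}$ | $3\ell-\frac{R}{1+u}$ |

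*Proof.* Suppose $x\ne y$. Split the walk into alternating legs from $x$ to $y$ and from $y$ to $x$, each of mean cost $R$. A leg can use $e$ only as its last step. By (2) and (3), it does so with probability $R/\ell=1-u$. The number of legs until $e$ is traversed is therefore geometric with mean $\ell/R$, and their mean total cost is $\ell$. The first traversal of $e$ ends at $y$ with probability $(1-u)/(1-u^2)=1/(1+u)$, and at $x$ with probability $u/(1+u)$. This gives the first row.

If $e$ is a loop, it is traversed at rate $2/\ell$ while the walk is at $x$. This is a round trip of mean cost $\ell$, which agrees with the first row.

Walking from the head of an arc until that arc is traversed is a round trip. By (2), the mean time spent at the tail is $\ell$, so the mean cost is $2\ell$. This trip must first reach the tail, so the mean cost from the tail is $2\ell-R$. This gives the second and third rows.

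For the last row, wait for the first traversal of $e$ and apply the second row to the remaining arc. ∎

## 3. Two observers

The proof of (1) follows the walk around a fixed tour. We follow it around the tour in both directions at once. The use of a symmetrized cost to halve the tour bound comes from Feige's work on vertex cover [F]. For edges, an additional term arises from a task that is unfinished when the two directions meet.

A *tour* is a sequence of vertices $r=v_0,v_1,\dots,v_N=r$. *Stage $i$* lies between $v_{i-1}$ and $v_i$. For each of its two directions, a stage carries a task, which is either empty or one of those in Lemma 6.

Two observers watch the same walk, started at $r$.

- The forward observer has $F_0=0$. It finishes stage $i$ at the first time $F_i\ge F_{i-1}$ such that the forward task of that stage has been done during $(F_{i-1},F_i]$ and $X_{F_i}=v_i$.
- The backward observer has $B_N=0$. It finishes stage $i$ at the first time $B_{i-1}\ge B_i$ such that the backward task has been done during $(B_i,B_{i-1}]$ and $X_{B_{i-1}}=v_{i-1}$.

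Let $\alpha_i$ and $\beta_i$ be the mean costs of stage $i$ for the forward and backward observers.

The forward observer *claims* stage $i$ if $F_{i-1}\le B_i$. Otherwise the backward observer claims it. Since $F_{i-1}-B_i$ is nondecreasing in $i$, the forward observer claims precisely the stages $1,\dots,J$ for some random $J\in\{0,\dots,N\}$. Set
$$W=\sum_{i\le J}\alpha_i+\sum_{i>J}\beta_i,\qquad \sigma=\min(F_J,B_J),\qquad \sigma'=\max(F_J,B_J).$$

We have $\{J=j\}=\{F_{j-1}\le B_j\}\cap\{B_{j+1}<F_j\}$, omitting the undefined condition when $j=0$ or $j=N$. This event belongs to $\mathcal F_{F_j\wedge B_j}$. Hence $\sigma$ and $\sigma'$ are stopping times, and $J$ is known at time $\sigma$. Also $X_\sigma=X_{\sigma'}=v_J$.

If $\sigma=\sigma'$, every stage has been finished by its claimant by time $\sigma$. If $\sigma<\sigma'$, the inequalities defining $J$ show that the slower observer has started its last claimed stage by time $\sigma$. Call that stage *pending*. All other stages have been finished by their claimants. The pending stage ends at $v_J=X_\sigma$, so its task is still incomplete at time $\sigma$.

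Let $Z=\mathbb E[\kappa(\sigma')-\kappa(\sigma)\mid\mathcal F_\sigma]$. If no stage is pending, then $Z=0$. Otherwise $Z$ is the mean cost, starting from $v_J$, of completing the pending task and returning to $v_J$.

**Lemma 7.** *We have $\mathbb E\kappa(\sigma)=\frac12\mathbb E[W-Z]$ and $\mathbb E\kappa(\sigma')=\frac12\mathbb E[W+Z]$.*

*Proof.* Whether an observer claims a stage is known when that observer starts the stage. The strong Markov property therefore gives
$$\mathbb E\kappa(F_J)=\sum_i\alpha_i\,\mathbb P(i\le J),\qquad \mathbb E\kappa(B_J)=\sum_i\beta_i\,\mathbb P(i>J).$$
So $\mathbb E\kappa(\sigma')+\mathbb E\kappa(\sigma)=\mathbb EW$. By definition, $\mathbb E\kappa(\sigma')-\mathbb E\kappa(\sigma)=\mathbb EZ$. ∎

## 4. Proof of Theorem 1

Call an edge set *even* if every vertex has even degree in it, with loops counted twice. An even set contains no bridge. Choose an even set $E_0$ maximizing $\sum_{e\in E_0}R_e$, and denote this maximum by $2h$. We claim that
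$$R(r,v)\le b_r+h\quad\text{for all }v. \tag{7}$$

To see this, duplicate each bridge separating $r$ from $v$. By Menger's theorem, the resulting multigraph has two edge-disjoint paths from $r$ to $v$. In the original network these give paths $P_1,P_2$ sharing exactly the separating bridges. Their symmetric difference is even. The triangle inequality now gives
$$2R(r,v)\le\sum_{e\in P_1}R_e+\sum_{e\in P_2}R_e\le2b_r+2h,$$
which proves (7).

For parts (a)–(c), take an Euler tour from $r$ that uses each edge of $E_0$ once and every other edge twice. Its steps are our stages. Tasks will be the same in both directions, so $\alpha_i=\beta_i$ by Lemma 6, and $W$ is deterministic.

### Parts (a) and (b)

For each edge $e$, give one of its stages the task "traverse $e$". All other tasks are empty. By Lemma 6,
$$W=\sum_e\Big(\ell_e+\frac{u_eR_e}{1+u_e}+R_e\Big)-2h .$$

Suppose stage $i$ carries the task for $e$, and let $p_e$ be the probability that it is pending. Its claimant starts it at the stopping time $F_{i-1}\wedge B_i$, at one end of $e$. For the stage to be pending, the walk must then reach the other end without traversing $e$. Hence $p_e\le u_e$.

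Let $S$ be the time at which the pending task is completed, with $S=\sigma$ if no stage is pending. Every edge has been traversed by time $S$. If the task for $e$ is pending, then $Z=2\ell_e/(1+u_e)$, and the conditional mean cost of $[\sigma,S]$ is $\ell_e$. Lemma 7 gives
$$\mathbb E\kappa(S)=\frac W2+\sum_ep_e\Big(\ell_e-\frac{\ell_e}{1+u_e}\Big)\le\frac W2+\sum_e\frac{u_e^2\ell_e}{1+u_e}.$$
For each edge, $R=(1-u)\ell$, and so
$$\frac12\Big(\ell+\frac{uR}{1+u}+R\Big)+\frac{u^2\ell}{1+u}=\frac\ell2\Big(2-u+\frac{u(1-u)+2u^2}{1+u}\Big)=\ell .$$
Therefore
$$\mathbb E\kappa(S)\le m-h. \tag{8}$$
Part (a) follows from (6), (8) and Lemma 5. By (5), (7) and (8), we have $CR^E_r\le m(m-h+b_r+h)$, which is part (b).

### Part (c)

For each non-bridge $e$, give one of its stages the task "traverse both arcs of $e$". All other tasks are empty. By time $\sigma'$, all vertices have been visited and all arcs of non-bridges have been traversed. Once the walk has returned to $r$, it has also crossed every bridge in both directions.

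Put $\gamma_e=\frac12\big(3\ell_e+\frac{R_e}{1+u_e}\big)\le2\ell_e$. By Lemma 6,
$$\frac W2=b+\sum_{e\text{ non-bridge}}\gamma_e-h .$$

Suppose the task for $e$ is pending. If both arcs remain, then $Z=3\ell_e-R_e/(1+u_e)$. If one remains, then $Z=2\ell_e$, which is no larger. In both cases
$$\gamma_e+Z/2\le3\ell_e\le2\ell_e+\lambda.$$
At most one task is pending, so Lemma 7 gives
$$\mathbb E\kappa(\sigma')\le b+2(m-b)+\lambda-h .$$
By (5) and (7),
$$CR^A_r\le m\big(2m+\lambda-(b-b_r)\big)\le2m^2+m\lambda .$$

### Part (d)

Take a shortest-path spanning tree rooted at $r$, and its depth-first tour. Each tree edge gives two stages. An observer moving along a tree edge in the direction of $O$ has the task of traversing that arc. In the opposite direction its task is empty. Let $c_e^{\downarrow}$ and $c_e^{\uparrow}$ be the resulting mean costs away from and towards $r$. One is $2\ell_e-R_e$ and the other is $R_e$, so $c_e^\downarrow+c_e^\uparrow=2\ell_e$.

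For each non-tree edge $e$, insert a stage with $v_{i-1}=v_i$ equal to an end of $e$ nearest to $r$. Its task, in both directions, is to traverse the prescribed arc of $e$. Its mean cost is $2\ell_e$.

Let $P$ be the tree path from $r$ to $v_J$. If a tree edge lies on $P$, its two stages are claimed by different observers, and both move away from $r$. For any other tree edge, one observer claims both stages. Hence
$$\frac W2=\sum_{e\notin P}\ell_e+\sum_{e\in P}c_e^\downarrow .$$
If a task for $e$ is pending, then $Z=2\ell_e$.

Suppose the pending stage moves down a tree edge. That edge is the last edge of $P$, and the other observer has already completed the same task. Put $S=\sigma$ in this case, and also when no stage is pending. In all other cases put $S=\sigma'$. By Lemma 7 and $Z\ge0$,
$$\mathbb E\kappa(S)\le\mathbb E\big[W/2+(Z/2)\mathbf 1_{S>\sigma}\big].$$

At time $S$ the walk is at $v_J$. It has traversed every prescribed arc, except possibly those on $P$ that point towards $r$. Now wait for it to complete the upward stages along $P$ in order, at conditional mean cost $\sum_{e\in P}c_e^\uparrow$. This produces a round trip covering $O$, with mean cost at most
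$$m+\mathbb E\big[\operatorname{dist}(r,v_J)+(Z/2)\mathbf 1_{S>\sigma}\big].$$

Always $\operatorname{dist}(r,v_J)\le d_r$. If $S>\sigma$, then $v_J$ is an end of the pending edge $e$ nearest to $r$, and $Z/2=\ell_e$. So the expression in brackets is at most $d_r$ in every case. Multiplying by $m$ proves (d). ∎

## 5. Proof of Theorem 2

View the network as a metric graph $\Gamma$, with each edge an interval. Its *tau constant* is
$$\tau(\Gamma)=\frac14\int_\Gamma\Big(\frac{d}{dx}R(r,x)\Big)^2dx,$$
which does not depend on $r$ [BR, Lemma 14.4]. Cinkir proved that a bridgeless metric graph has tau constant at most one twelfth of its length [C, Corollary 5.8]. Contracting all bridges decreases $\tau$ by exactly $b/4$ [C, §2]. Hence
$$4\tau(\Gamma)\le b+\frac{m-b}{3}.$$

For $e=xy$, put $\Delta_e=|R(r,x)-R(r,y)|\le R_e$. Cauchy–Schwarz on each edge gives $\sum_e\Delta_e^2/\ell_e\le4\tau(\Gamma)$. A bridge has $\Delta_e=\ell_e$. Therefore
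$$\sum_{e\text{ non-bridge}}\frac{\Delta_e^2}{\ell_e}\le\frac{m-b}3. \tag{9}$$

Start the walk at $r$ and let $\xi_v=L_r(T_v)$. By (5),
$$CR^V_r=2m\,\mathbb E\max_v\xi_v .$$
For $0\le t<\max_v\xi_v$, the set $\{v:\xi_v\le t\}$ is nonempty and proper. Its edge boundary therefore contains either a bridge or at least two non-bridges. Integrating over $t$ gives
$$\max_v\xi_v\le\sum_{xy\text{ bridge}}|\xi_x-\xi_y|+\frac12\sum_{xy\text{ non-bridge}}|\xi_x-\xi_y|. \tag{10}$$

Let $e=xy$ with $x\ne y$, and put $q=\mathbb P_r(T_x<T_y)$. The strong Markov property at $T_x$ gives
$$\mathbb E(\xi_y-\xi_x)^+=q\,g_y(x,r),\qquad g_y(r,x)=qR_e .$$
Since $g_y$ is symmetric, $\mathbb E(\xi_y-\xi_x)^+=g_y(r,x)^2/R_e$. Add the same formula with $x$ and $y$ exchanged, and use (3):
$$\mathbb E|\xi_x-\xi_y|=\frac{(R_e+\Delta_e)^2+(R_e-\Delta_e)^2}{4R_e}=\frac12\Big(R_e+\frac{\Delta_e^2}{R_e}\Big)\le\frac12\Big(\ell_e+\frac{\Delta_e^2}{\ell_e}\Big).$$
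The inequality holds because $s+\Delta_e^2/s$ increases for $s\ge\Delta_e$. The final bound equals $\ell_e$ for a bridge and is trivially valid for a loop.

Now (9) and (10) give
$$\mathbb E\max_v\xi_v\le b+\frac14\Big(m-b+\frac{m-b}3\Big)=\frac{m+2b}3 .$$
This proves the bound on $CR^V_r$.

For Brownian motion, apply this bound to nested subdivisions whose mesh tends to zero. Subdivision changes neither $m$ nor $b$. The random vertex cover-and-return times increase to a limit, whose mean is at most $\frac23m(m+2b)$ by monotone convergence. By continuity, the particle is at $r$ at this limiting time. Its range up to that time is closed and dense, so it is all of $\Gamma$. ∎

## 6. Proof of Theorem 3

We cut a tour of the network into pieces, most of which are nearly geodesic in the resistance metric. When the walk crosses such a piece, its local times resemble the squared modulus of planar Brownian motion, which does not return to zero. As a result, with high probability, the crossing covers all arcs of the piece except some near its end.

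For a connected subgraph $Q$, let $D_Q$ be the first time both arcs of every edge of $Q$ have been traversed. If $Q$ is a single vertex, then $D_Q=0$. We use the same notation for the subgraph formed by a fixed walk.

**Lemma 8.** *Let $Q$ have total length at most $s$ and contain the vertex $x$.*

1. *For all $y,z$, we have $\mathbb E_yL_z(D_Q)\le R(y,x)+2s$.*
2. *If $\mathbb E_yL_y(D_Q)\le a$ with $a>0$, then from any starting vertex, $\mathbb P(L_y(D_Q)>2aj)\le2^{-j}$ for all integers $j\ge0$.*

*Proof.* Walk from $y$ to $x$. Then wait for the arcs of an Euler tour of the arcs of $Q$, starting at $x$, to be traversed in order. Finally return to $y$. By Lemma 6, this round trip has mean cost at most $2R(y,x)+4s$. This proves the first claim.

For the second, restart at the times $\inf\{t:L_y(t)>2ai\}$ for $i=0,1,\dots$, at each of which the walk is at $y$. By Markov's inequality, each interval between successive restarts covers all arcs of $Q$ with conditional probability at least $1/2$. ∎

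Let $Y$ be planar Brownian motion from $0$, normalized so that $\mathbb E|Y_t|^2=t$. For a large integer $K$, put
$$\delta=(\log K)^{-2},\qquad \theta=\frac{8\lceil2\log_2K\rceil}K,\qquad \pi_K=\mathbb P\Big(\min_{\delta\le t\le2}|Y_t|^2\le\theta\Big).$$

Then $\pi_K\to0$ as $K\to\infty$. Indeed, $\mathbb P(|Y_\delta|\le\delta)\le\delta$, and Doob's inequality gives $\mathbb P(\max_{t\le2}|Y_t|\ge1/\delta)\le2\delta^2$. From any radius in $(\delta,1/\delta)$, the probability of reaching radius $\sqrt\theta$ before radius $1/\delta$ is at most
$$\frac{2\log(1/\delta)}{\log\big(1/(\delta\sqrt\theta)\big)}=O\Big(\frac{\log\log K}{\log K}\Big).$$

**Lemma 9.** *For each large $K$ there is $\eta>0$ with the following property. Let $k>0$, and let $z_0,\dots,z_K$ be vertices of any network, not necessarily distinct, such that*
$$\sum_{i=1}^KR(z_{i-1},z_i)\le\min\{2k,\ R(z_0,z_K)+\eta k\}. \tag{11}$$
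*Call $i$ far if $R(z_i,z_K)\ge\delta k$. Then*
$$\mathbb P_{z_0}\big(L_{z_i}(T_{z_K})\le\theta k\text{ for some far }i\big)\le\pi_K+1/K .$$

*Proof.* Scaling all lengths scales resistances and local times by the same factor, so take $k=1$. Suppose there is a sequence of counterexamples with $\eta\to0$. Pass to a subsequence on which the set of far indices is constant and $R(z_i,z_K)\to t_i\in[0,2]$ for every $i$.

For $i\le j$, condition (11) and the triangle inequality give
$$0\le R(z_i,z_j)+R(z_j,z_K)-R(z_i,z_K)\le\eta .$$
Hence $t_0\ge t_1\ge\dots\ge t_K=0$. By (3), the Green function $g=g_{z_K}$ satisfies $g(z_i,z_j)\to\min(t_i,t_j)$.

Kac's moment formula (see [MR]) states that, for any vertices $y_1,\dots,y_n$,
$$\mathbb E_{z_0}\prod_{a=1}^nL_{y_a}(T_{z_K})=\sum_{\phi\in S_n}g(z_0,y_{\phi(1)})\,g(y_{\phi(1)},y_{\phi(2)})\cdots g(y_{\phi(n-1)},y_{\phi(n)}).$$
The same formula holds for linear Brownian motion started at $t_0$ and killed at $0$. If its local time is normalized as half the occupation density, its Green function is $\min(s,t)$. By the first Ray–Knight theorem [MR], its total local times at levels $t\in[0,t_0]$ have the joint law of $(|Y_t|^2)_{0\le t\le t_0}$.

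Thus all joint moments of $(L_{z_i}(T_{z_K}))_i$ converge to those of $(|Y_{t_i}|^2)_i$. The limit has finite exponential moments near zero, so the vectors converge in law.

The event in the lemma corresponds to a fixed closed set of vectors, and $t_i\in[\delta,2]$ for every far $i$. The upper limit of its probability is therefore at most $\pi_K$. This is a contradiction. ∎

**Lemma 10.** *For every $\varepsilon>0$ there are $K\ge2$ and $\eta>0$ with the following property. Let $Q$ be a concatenation of walks $Q_1,\dots,Q_K$, where $Q_i$ goes from $z_{i-1}$ to $z_i$ and has length at most $2k/K$. Assume (11), and put $U=\max(T_{z_0},T_{z_K})$. Then, for every starting vertex and every $z$,*
$$\mathbb E\big(L_z(D_Q)-L_z(U)\big)^+\le\varepsilon k .$$

*Proof.* Take $K$ large and $\eta$ as in Lemma 9. Restart at the first visit to $\{z_0,z_K\}$ and ignore earlier traversals, which can only increase $D_Q$. The hypotheses are invariant under reversing $Q$. We may thus assume that the walk starts at $z_0$ and that $U=T_{z_K}$.

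Lemma 8, with $a=4k/K$, gives $\mathbb P(L_{z_i}(D_{Q_i})>\theta k)\le K^{-2}$ for $1\le i\le K$. If $L_{z_i}(D_{Q_i})\le\theta k<L_{z_i}(U)$, then $D_{Q_i}<U$. Hence, by Lemma 9, the event
$$\mathcal E=\{D_{Q_i}\le U\text{ for every far }i\ge1\}\in\mathcal F_U$$
fails with probability at most $\pi_K+2/K$.

If $\mathcal E$ fails, cover all of $Q$ again after time $U$. By Lemma 8, this adds at most $4k$ to the conditional mean of $L_z$.

If $\mathcal E$ holds, wait after time $U$ until the arcs of all $Q_i$ with $i$ not far have been traversed again, and then return to $z_K$. This is a round trip, so by (4) it adds the same mean amount to $L_z$ as to $L_{z_K}$. For each such $i$, Lemma 8 applies at $y=z_K$ with $a=(\delta+4/K)k$. A union bound over $i$ shows that the mean amount added is at most
$$2a\sum_{j\ge0}\min(1,K2^{-j})\le2a(\log_2K+3).$$

The expectation in the lemma is therefore at most
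$$\big[4(\pi_K+2/K)+2(\delta+4/K)(\log_2K+3)\big]\,k .$$
The bracket tends to zero as $K\to\infty$. ∎

*Proof of Theorem 3.* We find a suitable scale by the standard coarse differentiation argument (compare [EFW]). Given $\varepsilon$, take $K$ and $\eta$ from Lemma 10 and an integer $n\ge1/(\varepsilon\eta)$. Assume $\lambda\le2mK^{-n}$.

Fix a closed walk that uses every edge exactly twice, and parametrize it by length on $[0,2m]$. For $t\in[0,2m]$, let $t^*\le t$ be the last parameter at which this walk is at a vertex. For $I=[s,t]$, let $Q(I)$ be the subwalk from $s^*$ to $t^*$. Its length is at most $|I|+\lambda$. Let $R(I)$ be the resistance between its ends.

Divide $[0,2m]$ into $K^j$ equal intervals, said to be of level $j$, and let $\Sigma_j$ be the sum of $R(I)$ over them. The triangle inequality gives
$$0\le\Sigma_0\le\Sigma_1\le\dots\le\Sigma_n\le2m .$$
So $\Sigma_{j+1}-\Sigma_j\le2m/n$ for some $j<n$. Fix this $j$ and put $k=2mK^{-j}$.

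Each interval $I$ of level $j$ splits into $K$ intervals $I'$ of level $j+1$. Their subwalks have length at most $k/K+\lambda\le2k/K$. Call $I$ *bad* if $\sum_{I'}R(I')>R(I)+\eta k$. The bad intervals have total length at most $2m/(n\eta)\le2\varepsilon m$.

Let $U_I$ be the first time the random walk has visited both ends of $Q(I)$. For every $z$,
$$\mathbb E\big(L_z(D_{Q(I)})-L_z(U_I)\big)^+\le\begin{cases}4k&\text{if }I\text{ is bad, by Lemma 8},\\ \varepsilon k&\text{otherwise, by Lemma 10}.\end{cases}$$

Let $T^V\le T^A$ be the times at which the chain has covered all vertices and all arcs. Then $T^A=\max_ID_{Q(I)}$, and $T^V\ge U_I$ for every $I$ of level $j$. Summing over these $I$ gives
$$\mathbb E\big[L_z(T^A)-L_z(T^V)\big]\le 8\varepsilon m+2\varepsilon m=10\varepsilon m\quad\text{for every }z .$$
By (2), $C^A_r-C^V_r\le20\varepsilon m^2$. By (5),
$$CR^A_r-CR^V_r=2m\,\mathbb E\big[L_r(T^A)-L_r(T^V)\big]\le20\varepsilon m^2 .$$
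Replacing $\varepsilon$ by $\varepsilon/20$ completes the proof. ∎

## 7. Sharpness

**Paths.** Start at distance $a$ from an end of a path of length $m$. Reaching an end takes mean time $a(m-a)$, and reaching the other end takes a further $m^2$. So $C^E_r=m^2+a(m-a)$. All three bounds in Theorem 1(a) are therefore attained. Since $C^E_r\le C^O_r\le C^A_r$, the constant $5/4$ in Corollary 4 is also sharp.

**A path ending in a loop.** Join $r$ to a vertex $x$ by a path of length $b$, and attach a loop of length $\ell=m-b$ at $x$. A covering round trip consists of reaching $x$, completing the task for the loop, and returning. Lemma 6 gives
$$CR^E_r=m(2b+\ell)=m^2+mb,\qquad CR^O_r=m(2b+2\ell)=2m^2,$$
$$CR^A_r=m(2b+3\ell)=2m^2+m\ell .$$
Thus Theorem 1(b) is attained for every value of $b_r$, using a plain path when $b_r=m$. Theorem 1(c) is attained for every value of $\lambda$, by subdividing the path into edges of length at most $\ell$. In particular, it is attained by a graph with $m$ edges for every $m$. Theorem 1(d) is attained with $d_r=m$.

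**A path ending in a cycle.** Replace the loop by a cycle of $n\ge3$ edges, each of length $s=(m-b)/n$. On the unit $n$-cycle, the mean vertex cover time is $n(n-1)/2$. The last vertex visited is uniform among the $n-1$ vertices other than the start, and the hitting time from position $j$ is $j(n-j)$. The vertex cover-and-return time of that cycle is therefore
$$\frac{n(n-1)}2+\frac{n(n+1)}6=\frac{n(2n-1)}3.$$

After scaling, this round trip has mean cost $s(2n-1)/3$. The mean cost is twice the mean time the chain spends at $x$, so attaching the path does not change it. Hence
$$CR^V_r=m\Big(2b+\frac{s(2n-1)}3\Big)=\frac23m(m+2b)-\frac{ms}3 .$$
Letting $s\to0$ shows that Theorem 2 is sharp for every $b$, with equality for Brownian motion. Taking $s=1$ shows that the second bound in Corollary 4 is sharp up to its $o(m^2)$ term.

**Remaining questions.** The proof of Theorem 3 uses compactness and gives no explicit rate. Also, for bridgeless graphs and no return to the start, the results here place the asymptotic constant between $1/2$ (the cycle) and $2/3$, but do not determine it.

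## References

[BR] M. Baker and R. Rumely, Harmonic analysis on metrized graphs, *Canad. J. Math.* 59 (2007).

[C] Z. Cinkir, The tau constant of a metrized graph and its behavior under graph operations, *Electron. J. Combin.* 18 (2011); arXiv:0901.0407.

[EFW] A. Eskin, D. Fisher and K. Whyte, Coarse differentiation of quasi-isometries I, *Ann. of Math.* 176 (2012).

[F] U. Feige, Collecting coupons on trees, and the cover time of random walks, *Computational Complexity* 6 (1996), 341–356.

[GK] A. Georgakopoulos and K. Kolesko, Brownian motion on graph-like spaces, arXiv:1405.6580.

[GW] A. Georgakopoulos and P. Winkler, New bounds for edge-cover by random walk, *Combin. Probab. Comput.* 23 (2014); arXiv:1109.6619.

[LP] R. Lyons and Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

[MR] M. B. Marcus and J. Rosen, *Markov Processes, Gaussian Processes, and Local Times*, Cambridge University Press, 2006.

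[Z] D. Zuckerman, On the time to traverse all edges of a graph, *Inform. Process. Lett.* 38 (1991).
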